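\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Poncelet Polygons in Higher Dimensions\\ and Periodic Laplace Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov proved that a convex planar polygon with an odd number of vertices is a Poncelet polygon if the pentagram map fixes it up to a projective transformation. He asked whether this connection persists in higher dimensions. An affirmative answer is given for the higher pentagram maps of corrugated polygons. Under a convexity assumption, a corrugated polygon in $\R^k$ that is projectively equivalent to its second pentagram image is a billiard trajectory in a non-degenerate quadric. Its sides therefore touch $k-1$ confocal quadrics. The converse is proved for all $k\ge3$. Corrugated polygons are treated as Q-nets, and the quadric is obtained from conjugacy relations between the members of their Laplace sequences.
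\end{abstract}

\section{Introduction}

Fix an integer $k\ge 2$. A polygon, that is, a map $P:\Z\to\RP^d$, is \emph{corrugated} if $P_i,P_{i+1},P_{i+k},P_{i+k+1}$ are coplanar for every $i$. The \emph{higher pentagram map} of Gekhtman, Shapiro, Tabachnikov and Vainshtein \cite{GSTV} sends it to the corrugated polygon
\[
TP_i:=(P_i\vee P_{i+k})\cap(P_{i+1}\vee P_{i+k+1}).
\]
The natural ambient dimension is $d=k$, the largest one that such a polygon can span. For $k=d=2$, $T$ is the pentagram map of Schwartz \cite{Sch92}. For $k>d=2$, it is known as a deep diagonal map.

A classical Poncelet polygon is inscribed in one conic and circumscribed about another. Its counterpart in dimension $k$ is a closed billiard trajectory in a quadric, whose sides touch $k-1$ confocal quadrics \cite{CCS,DR}. The projective form of this notion is as follows. Appendix~\ref{app} explains its geometry and proves the statement about the sides.

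\begin{defn}\label{def:billiard}
A polygon $P_j=[x_j]$ in $\RP^k$ is a \emph{billiard polygon} if there are a non-degenerate symmetric bilinear form $q$ and a $q$-self-adjoint operator $G$ such that, for all $j$,
\[
q(x_j,x_j)=0,\qquad Gx_j=\alpha_jx_{j-1}+v_jx_j+\gamma_jx_{j+1},\qquad
\alpha_j\,q(x_{j-1},x_j)=\gamma_j\,q(x_j,x_{j+1})\neq0,
\]
with scalars $\alpha_j,v_j,\gamma_j$. A closed billiard polygon is a \emph{Poncelet polygon}.
\end{defn}

In the plane, the two subjects are closely linked. Schwartz \cite{Sch07} showed that a Poncelet polygon with an odd number of vertices is projectively equivalent to its pentagram image. Izosimov \cite{Izo} proved the converse for convex polygons, by bounding the genus of the spectral curve of a pair of commuting difference operators. He also raised the question whether the link extends to higher dimensions. The later work known to us, for instance \cite{Sch21a,Sch21b,Zwi}, concerns planar polygons.

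This article answers the question for the map $T$. Some convexity is needed already in the plane \cite{Izo}, and we use the following version.

\begin{defn}\label{def:convex}
A corrugated polygon $P:\Z\to\R^d$, $d\ge2$, is \emph{convex} if the following hold.
\begin{itemize}
\item $P$ is not contained in a hyperplane, and $P_{i+n}=MP_i$ for some $n\ge1$ and $M\in O(d)$.
\item The diagonals $P_i\vee P_{i+k}$ and $P_{i+1}\vee P_{i+k+1}$ are distinct lines.
\item The points $P_i,\ TP_{i-1},\ TP_i,\ P_{i+k}$ are distinct and lie in this order on a segment.
\end{itemize}
\end{defn}

Closed polygons are the case $M=\mathrm{id}$. For $k=d=2$, a strictly convex $n$-gon with $n\ge5$ satisfies Definition~\ref{def:convex}, and so does its pentagram image.

\begin{thm}\label{thm:main}
Let $P$ be a corrugated polygon in $\R^d$ such that $P$ and $TP$ are convex. Suppose that there is a projective transformation $h$ with
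\begin{equation}\label{eq:fixed}
T^2P_i=h(P_{i+k+1})\qquad\text{for all } i .
\end{equation}
If $d=k$, then $P$ is a billiard polygon. If $d<k$, then $P$ is a central projection of a corrugated billiard polygon in $\RP^k$.
\end{thm}

\begin{thm}\label{thm:converse}
Let $k\ge3$, and let $P$ be a corrugated polygon in $\R^k$ such that $P$ and $TP$ are convex. If $P$ is a billiard polygon, then \eqref{eq:fixed} holds for some $h$.
\end{thm}

Thus, for $k\ge3$, the Poncelet polygons among the closed polygons of this class are exactly the projective fixed points of $T^2$. The index shift in \eqref{eq:fixed} is the one that centres the construction. A closed $n$-gon satisfies \eqref{eq:fixed} whenever $TP_i=g(P_{i+m})$ for a projective transformation $g$ and $2m\equiv k+1\pmod n$. So the case $k=d=2$ of Theorem~\ref{thm:main} contains Izosimov's theorem, and it needs no assumption on the parity of $n$.

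One step of the proof uses a lemma from the work of Bobenko and Fairley \cite{BF} on Q-nets that are inscribed in quadrics. They showed that opposite Laplace transforms of such a net are conjugate, and they applied this to terminating Laplace sequences. We consider periodic Laplace sequences, where the quadric has to be found. Section~\ref{sec:laplace} identifies $T$ with a Laplace transformation and gives examples. Section~\ref{sec:period} puts Laplace sequences of period two into a symmetric normal form. In Section~\ref{sec:quadric}, the normal form yields a quadric relative to which neighbouring nets of the sequence satisfy conjugacy relations. Deforming this quadric gives one that contains a net of the sequence, and the conjugacy lemma of \cite{BF} then passes from that net to $P$. Theorem~\ref{thm:converse} is proved in Section~\ref{sec:converse}.

Two further ideas are borrowed. The use of first-order difference operators, and of self-duality as an intermediate step, is due to Izosimov \cite{Izo}. The relation between quadrics and products of Floquet solutions is familiar from Hill's equation and from discrete Neumann systems \cite{MvM,MV}.

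\textbf{Scope:} No genericity assumption is made. Other generalisations of the pentagram map, such as those in \cite{KS}, are not treated. Section~\ref{sec:laplace} has examples with $d=k$ for every $k$, and closed ones for $k\le5$. We do not determine for which $n$ and $k$ closed examples with $d=k$ exist.

\section{Corrugated Polygons as Q-Nets}\label{sec:laplace}

A Q-net is a map $\Z^2\to\RP^d$ with planar elementary quads. The two intersection points of opposite sides of a quad are its \emph{Laplace points}. They form two new Q-nets, and iteration gives the Laplace sequence \cite{Dol}. A polygon $P$ is corrugated exactly when $(i,j)\mapsto P_{i+kj}$ is a Q-net; compare \cite{AGPR}. Its Laplace transforms are the polygons
\[
\mathcal L_AP_i=(P_i\vee P_{i+1})\cap(P_{i+k}\vee P_{i+k+1}),\qquad \mathcal L_BP_i=TP_i ,
\]
and $\mathcal L_A\mathcal L_BP_i=P_{i+k+1}$. So \eqref{eq:fixed} says that the Laplace sequence has period two up to a projective transformation.

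Lemma~\ref{lem:BF} is \cite[Lemma 3.2]{BF} in the direction that we need. It is the first case of \cite[Theorem 1.1]{BF}.

\begin{lem}\label{lem:BF}
If the vertices of a planar quad, no three of them collinear, lie on a quadric, then its Laplace points are conjugate relative to that quadric.
\end{lem}

\begin{proof}
Choose representative vectors $X_1,\dots,X_4$ with $X_2-X_1=X_3-X_4=:A$. The Laplace points are represented by $A$ and by $B:=X_1+X_3=X_2+X_4$. For any symmetric bilinear form $q$,
\[
2q(A,B)=q(X_2,X_2)-q(X_1,X_1)+q(X_3,X_3)-q(X_4,X_4).\qedhere
\]
\end{proof}

\subsection{Examples in Every Dimension}

Let $p>(k-1)/2$ and consider the equation
\begin{equation}\label{eq:roots}
\lambda^k=\beta(\lambda):=\frac{(1+p)\lambda-p}{(1+p)-p\lambda}.
\end{equation}
The map $\beta$ is an automorphism of the unit disc with $\beta(1)=1$ and $\beta'(1)=1+2p>k$. On $[0,2\pi]$, the function $k\theta-\arg\beta(e^{\mathrm i\theta})$ runs from $0$ to $2\pi(k-1)$ and decreases near both ends. So \eqref{eq:roots} has $k$ distinct roots on the unit circle besides $1$.

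Let $M\in O(k)$ have these eigenvalues, and let $P_j:=M^jP_0$ for a cyclic vector $P_0$. Then
\[
TP_j=\frac{pP_j+(1+p)P_{j+k}}{1+2p}=\frac{(1+p)P_{j+1}+pP_{j+k+1}}{1+2p}.
\]
Hence $P$ is convex, $TP$ is its image under an invertible linear map, and \eqref{eq:fixed} holds.

The roots $e^{\mathrm i\theta}$ are given by $p\sin\frac{(k+1)\theta}2=(1+p)\sin\frac{(k-1)\theta}2$. Closed examples are the regular polygons for $k=2$ and the zigzags of antiprisms for $k=3$. For $k=4$ there is a $30$-gon with $\theta=\pm\frac{\pi}{15},\pm\frac{11\pi}{15}$. For $k=5$ there is a $24$-gon with $\theta=\pm\frac\pi{12},\pm\frac{7\pi}{12},\pi$.

\subsection{Examples on Elliptic Curves}

Let $k=3$, and let $n\ge8$ be even. Take Jacobi elliptic functions of modulus $\kappa$ and real period $4K$. Put $\delta:=4K/n$, $u_j:=u+j\delta$ and
\[
x_j:=(\sn u_j,\ \cn u_j,\ (-1)^j\dn u_j,\ 1).
\]
Write $c_s:=\cn s\delta$ and $d_s:=\dn s\delta$. By the addition theorems, $x_j$ is conjugate to $x_{j\pm s}$ relative to every form in the pencil spanned by
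\[
\diag(d_s,1,0,-c_s),\qquad \diag(\kappa^2c_s,0,(-1)^s,-d_s).
\]
The pencils for $s$ and $s+1$ have a common form $F_s$, because $d_s^2-\kappa^2c_s^2$ is independent of $s$. The forms $F_0$ and $F_1$ are non-degenerate for $\kappa=0$, hence for small $\kappa$.

The points $x_{j\pm1},x_{j\pm2}$ lie in the $F_1$-polar plane of $x_j$. So the polygon is corrugated. The point $TP_{j-2}$ is $F_1$-conjugate to $x_{j-1},x_j,x_{j+1}$, and these span the $F_0$-polar plane of $x_j$. Therefore $TP_{j-2}=[F_1^{-1}F_0x_j]$, which implies \eqref{eq:fixed}. For small $\kappa$, these closed polygons and their images are convex, since $\kappa=0$ gives an antiprism.

\section{Laplace Sequences of Period Two}\label{sec:period}

In Sections~\ref{sec:period} and \ref{sec:quadric}, $P$ satisfies the hypotheses of Theorem~\ref{thm:main}. We regard $M$ as an orthogonal matrix on $\R^{d+1}$. Periodic means $n$-periodic. Lemmas~\ref{lem:positive}--\ref{lem:floquet} prepare the normal form in Proposition~\ref{prop:normal}.

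\begin{lem}\label{lem:positive}
There are representative vectors $x_i$ of $P_i$, vectors $y_i$, an invertible matrix $G$ and positive periodic sequences $p,\bar p,r,\bar r$ such that $x_{i+n}=Mx_i$, $y_{i+n}=My_i$ and
\begin{align}
y_i&=(1+p_i)x_{i+1}-p_ix_i=(1+\bar p_{i+k})x_{i+k}-\bar p_{i+k}x_{i+k+1},\label{eq:R1}\\
Gx_j&=(1+r_j)y_{j-1}-r_jy_j=(1+\bar r_j)y_{j-k}-\bar r_jy_{j-k-1}.\label{eq:R2}
\end{align}
The vector $G^{-1}y_i$ represents $TP_i$ and is a positive combination of $x_i$ and $x_{i+k}$. Any three consecutive $x_i$ are linearly independent, and so are any three consecutive $y_i$.
\end{lem}

\begin{proof}
Let $z_i,z_i',z_i''$ be the representatives of $P_i,TP_i,T^2P_i$ with last coordinate $1$. Convexity of $P$ gives $s_i,\bar s_i>0$ with
\begin{equation}\label{eq:order}
z_{i+k+1}=(1+s_i)z'_{i+1}-s_iz'_i=(1+\bar s_i)z'_{i+k}-\bar s_iz'_{i+k+1}.
\end{equation}
Convexity of $TP$ gives relations of the same form between $z'$ and $z''$.

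Let $H$ be a matrix of $h$, and write $Hz_{i+k+1}=\kappa_iz''_i$. Up to scale there is a unique linear relation between $z_i,z_{i+1},z_{i+k},z_{i+k+1}$. It has periodic coefficients with signs $(+,-,+,-)$. By \eqref{eq:order} for $z'$ and $z''$, the same is true for $z''$. Comparing the relations shows that $\kappa_{i+1}/\kappa_i$ is positive and periodic. So we may assume that all $\kappa_i>0$. The ratio $\kappa_{i+n}/\kappa_i$ is a constant $\sigma>0$, and $HM=\sigma MH$. Taking determinants gives $\sigma=1$.

Consider the $M$-invariant linear functionals that are non-negative on all $z_i$. They form a non-zero closed pointed convex cone. It is preserved by $\ell\mapsto\ell\circ H$, because $z''_i$ is a non-negative combination of the $z_j$. By Brouwer's theorem the cone contains an eigenvector $\ell$. We scale $H$ so that $\ell\circ H=\ell$.

Suppose that $\ell(z_{i+k+1})=0$. Then $\ell(z''_i)=0$. Each vertex of $T^2P$ and of $TP$ is interior to the two diagonals that define it. So $\ell(z'_i)=\ell(z'_{i+1})=0$, and then $\ell(z_{i+k})=\ell(z_{i+k+2})=0$. By induction $\ell=0$, a contradiction. Thus $\ell$ is positive on all $z_i$.

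Let $x_i,x'_i,x''_i$ be the representatives normalised by $\ell=1$. Then $Hx_{i+k+1}=x''_i$. The order of points on a diagonal is the same in the chart $\ell=1$, so \eqref{eq:order} and its analogue persist with new positive periodic coefficients. Put $G:=H^{-1}$ and $y_i:=Gx'_i$. Applying $G$ to the relations between $x'$ and $x''$ gives \eqref{eq:R1}. Applying $G$ to those between $x$ and $x'$ gives \eqref{eq:R2}.

Consecutive sides of $TP$ lie on consecutive diagonals of $P$, which are distinct lines. This gives the independence of three consecutive $y_i$. The same argument applies to $T^2P$, and hence to $P$.
\end{proof}

Difference operators are written as $\Z\times\Z$ band matrices. They act on sequences of numbers or of vectors. Write \eqref{eq:R1} and \eqref{eq:R2} as $y=Bx=\bar Bx$ and $Gx=Dy=\bar Dy$. Then
\[
Gx=DBx=\bar D\bar Bx,\qquad Gy=BDy=\bar B\bar Dy .
\]
All four products are tridiagonal. The independence statement in Lemma~\ref{lem:positive} therefore gives identities of operators,
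\begin{equation}\label{eq:J}
J:=DB=\bar D\bar B,\qquad J':=BD=\bar B\bar D .
\end{equation}
Explicitly, $(Jf)_j=f_j+\alpha_j(f_j-f_{j-1})+\gamma_j(f_j-f_{j+1})$, where
\begin{equation}\label{eq:ag}
\alpha_j=(1+r_j)p_{j-1}=\bar r_j(1+\bar p_{j-1}),\qquad \gamma_j=r_j(1+p_j)=(1+\bar r_j)\bar p_j .
\end{equation}
The operator $J'$ has the same form, also with positive periodic coefficients.

\begin{lem}\label{lem:adjoint}
There are positive periodic sequences $\rho,\rho'$ such that $\rho'_lB_{lj}=\rho_jD_{jl}$ and $\rho'_l\bar B_{lj}=\rho_j\bar D_{jl}$ for all $j,l$.
\end{lem}

\begin{proof}
The operator $1-J$ generates an irreducible Markov chain on $\Z/n\Z$. So the periodic row vectors with $\rho J=\rho$ are the multiples of one positive vector $\rho$. The same holds for $J'$. By \eqref{eq:J}, $\rho D$ and $\rho\bar D$ are both fixed by $J'$. They have the same positive sum over a period, since $D$ and $\bar D$ have row sums $1$. Hence they are the same positive vector $\rho'$, and $\rho'B=\rho'\bar B=\rho$. In components,
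\[
\rho'_l=(1+r_{l+1})\rho_{l+1}-r_l\rho_l,\qquad \rho'_{l-k}=(1+\bar r_l)\rho_l-\bar r_{l+1}\rho_{l+1}.
\]
The equation $\rho J=\rho$ says that $F:=\rho_l\gamma_l-\rho_{l+1}\alpha_{l+1}$ is independent of $l$. With \eqref{eq:ag} we obtain
\begin{equation}\label{eq:flux}
\rho'_l\,p_l(1+p_l)=\rho_{l+1}\alpha_{l+1}-p_lF,\qquad
\rho'_{l-k}\,\bar p_l(1+\bar p_l)=\rho_{l+1}\alpha_{l+1}+(1+\bar p_l)F .
\end{equation}

Put $N_j:=|x_j|^2$ and $e_j:=|x_{j+1}-x_j|^2>0$. These sequences are periodic because $M$ is orthogonal. By \eqref{eq:R1},
\[
|y_l|^2=(BN)_l+p_l(1+p_l)e_l=(\bar BN)_l+\bar p_{l+k}(1+\bar p_{l+k})e_{l+k}.
\]
Multiply by $\rho'_l$ and sum over a period. The terms with $N$ cancel because $\rho'B=\rho'\bar B$. By \eqref{eq:flux}, what remains is $F\sum_l(1+p_l+\bar p_l)e_l=0$. Thus $F=0$. Now \eqref{eq:ag} and \eqref{eq:flux} give
\begin{gather*}
\rho'_l(1+p_l)=\rho_{l+1}(1+r_{l+1}),\qquad \rho'_lp_l=\rho_lr_l,\\
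\rho'_{l-k}(1+\bar p_l)=\rho_l(1+\bar r_l),\qquad \rho'_{l-k}\bar p_l=\rho_{l+1}\bar r_{l+1},
\end{gather*}
which is the claim.
\end{proof}

Let $C:=B-\bar B$, and let $W$ be the space of real sequences $f$ with $Cf=0$. This is a recurrence of order $k+1$ with non-zero extreme coefficients, so $\dim W=k+1$. By \eqref{eq:J}, $CJ=J'C$. Hence $J$ preserves $W$.

\begin{lem}\label{lem:floquet}
Let $E\le0$. The equation $Jf=Ef$ has positive solutions $f^\pm$ with $f^\pm_{j+n}=\mu^{\pm1}f^\pm_j$ for some $\mu>1$. The same holds for $J'$. Moreover, $E$ is not an eigenvalue of $J$ on $W$.
\end{lem}

\begin{proof}
The equation reads
\[
(1-E+\alpha_j+\gamma_j)f_j=\alpha_jf_{j-1}+\gamma_jf_{j+1}.
\]
So $|f_j|\le\theta\max(|f_{j-1}|,|f_{j+1}|)$ with a constant $\theta<1$, and there is no non-zero bounded solution. By Lemma~\ref{lem:adjoint}, a periodic diagonal matrix conjugates $J$ to a symmetric matrix. So the shift by $n$ acts on the plane of solutions with determinant $1$. Its eigenvalues are therefore real numbers $\mu^{\pm1}$ with $|\mu|>1$.

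Let $f$ be a non-zero solution that tends to $0$ at $+\infty$. If $f_j\ge0$, then $f_i\ge0$ for all $i>j$, since the equation excludes a negative minimum. The same applies to $-f$. So $f$ has no zero and no change of sign. The argument at $-\infty$ is symmetric. This proves the first claim, and the proof for $J'$ is identical.

Suppose that $E$ is an eigenvalue on $W$. The eigenspace is invariant under the shift by $n$, so it contains $f=f^+$ or $f=f^-$. Then $\eta:=Bf=\bar Bf$ solves $J'\eta=E\eta$ and has the same multiplier as $f$. Hence $\eta\le0$ everywhere or $\eta>0$ everywhere. In the first case, $Bf\le0$ makes $f$ strictly decreasing, while $\bar Bf\le0$ makes it strictly increasing. In the second case, $D\eta=\bar D\eta=Ef\le0$ makes $\eta$ both strictly increasing and strictly decreasing. Both are impossible.
\end{proof}

\begin{prop}\label{prop:normal}
There are a real vector space $V$ of dimension $k+1$, vectors $x_i,y_i\in V$, an operator $G$ on $V$ and positive periodic sequences $a,b,\bar a,\bar b$ with the following properties.
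\begin{enumerate}
\item A linear surjection $V\to\R^{d+1}$ maps $[x_i]$ to $P_i$ and $[y_i]$ to $h^{-1}(TP_i)$.
\item Any $k+1$ consecutive $x_i$ form a basis of $V$, and so do any $k+1$ consecutive $y_i$.
\item The operator $G$ has no eigenvalue in $(-\infty,0]$.
\item We have $y=Bx=\bar Bx$ and $Gx=B^Ty=\bar B^Ty$, where now
\[
(Bx)_i=a_ix_{i+1}-b_ix_i,\qquad(\bar Bx)_i=\bar a_ix_{i+k}-\bar b_ix_{i+k+1}.
\]
Moreover, $J=B^TB=\bar B^T\bar B$ and $J'=BB^T=\bar B\bar B^T$.
\item We have $G(b_ix_i+\bar a_ix_{i+k})=(\bar a_i^2-b_i^2)\,y_i$ and $\bar a_i>b_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply $x_j$ by $\sqrt{\rho_j}$ and $y_l$ by $\sqrt{\rho'_l}$, and transform all operators accordingly. By Lemma~\ref{lem:adjoint}, $D$ becomes $B^T$ and $\bar D$ becomes $\bar B^T$. This gives (4) in $\R^{d+1}$. The identity in (5) follows from
\[
Gx_i=a_{i-1}y_{i-1}-b_iy_i,\qquad Gx_{i+k}=\bar a_iy_i-\bar b_{i-1}y_{i-1},
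\]
because $BB^T=\bar B\bar B^T$ gives $a_{i-1}b_i=\bar a_i\bar b_{i-1}$. The vector $b_ix_i+\bar a_ix_{i+k}$ represents $TP_i$. By Lemma~\ref{lem:positive} it is a positive multiple of $G^{-1}y_i$. Hence $\bar a_i>b_i$.

Now let $V:=W^*$. Replace $x_j$ by evaluation at $j$, replace $G$ by the dual of $J|_W$, and put $y:=Bx$. Then (4) and (5) still hold. The coordinates of the old sequence $x$ embed $(\R^{d+1})^*$ in $W$, and the dual map gives (1). Lemma~\ref{lem:floquet} gives (3). The $x_i$ span $V$, and so do the $y_i$ because $G$ is invertible. They satisfy the recurrences $Cx=0$ and $C^Ty=0$ of order $k+1$, which gives (2).
\end{proof}

\section{Polygons that are Inscribed in Quadrics}\label{sec:quadric}

We keep the notation of Proposition~\ref{prop:normal}. The polygon $[y]$ is the Laplace transform $\mathcal L_A$ of the polygon $[x]$. Lemma~\ref{lem:conjugate} shows that each of its vertices is conjugate to $k$ consecutive vertices of $[x]$.

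\begin{lem}\label{lem:conjugate}
There is a non-degenerate symmetric bilinear form $\p$ on $V$ such that $G$ is self-adjoint and
\[
\p(x_l,y_l)=1/b_l,\qquad \p(x_j,y_l)=0\quad\text{for } l<j\le l+k .
\]
The linear map $x_j\mapsto x_{j+n}$ preserves $\p$ and commutes with $G$. Furthermore,
\begin{equation}\label{eq:signs}
\p(y_l,y_l)=-1,\qquad\p(y_l,y_{l+1})=0,\qquad\p(G^{-1}y_l,y_l)>0 .
\end{equation}
\end{lem}

\begin{proof}
Call a $\Z\times\Z$ matrix $X$ \emph{lower} if $j-l$ is bounded below on the set where $X_{jl}\ne0$, and \emph{upper} if it is bounded above. Each class is an associative ring, and transposition exchanges the two. Both extreme diagonals of $C=B-\bar B$ are invertible. So $C$ has a two-sided inverse $R_+$ among the lower matrices and a two-sided inverse $R_-$ among the upper matrices. They satisfy
\[
(R_+)_{jl}=0\ \text{ for } j\le l+k,\qquad (R_-)_{jl}=0\ \text{ for } j>l,\qquad (R_-)_{ll}=-1/b_l .
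\]
Put $\Phi:=R_+-R_-$. Then $C\Phi=\Phi C=0$. By Proposition~\ref{prop:normal}(2), there is a unique bilinear form with $\p(x_j,y_l)=\Phi_{jl}$ for all $j,l$. It has the stated values. It is non-degenerate because $(\Phi_{jl})_{0\le j,l\le k}$ is triangular with non-zero diagonal. The statement about the shift follows from the periodicity of $C$ and $J$.

From $CJ=J'C$ we get $J\Phi=\Phi J'$. Since $J'$ is symmetric, this says that $\p(Gx_j,y_l)=\p(x_j,Gy_l)$.

From $B^TB=\bar B^T\bar B$ we get $C^TB+B^TC=C^TC$. Multiply on the left by the lower matrix $R_-^T$ and on the right by $R_+$. This gives $BR_++R_-^TB^T=1$. Subtracting the transposed equation shows that $B\Phi$ is symmetric. Since $(B\Phi)_{il}=\p(y_i,y_l)$, the form $\p$ is symmetric.

Finally, $\p(y_l,y_l)=-b_l\Phi_{ll}=-1$. Also $\p(y_{l+1},y_l)=0$, because $k\ge2$. By Proposition~\ref{prop:normal}(5), $\p(G^{-1}y_l,y_l)=1/(\bar a_l^2-b_l^2)>0$.
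\end{proof}

The last quantity in \eqref{eq:signs} is the pairing of the two Laplace points of a quad of $[x]$. Its sign is opposite to that of $\p(y_l,y_l)$, and this will produce the quadric. Lemma~\ref{lem:gram} is used both here and in Appendix~\ref{app}.

\begin{lem}\label{lem:gram}
Let $G$ be self-adjoint for a symmetric form $q$, and let $Gz_l=t_{l-1}z_{l-1}+v_lz_l+t_lz_{l+1}$. For $\lambda$ not an eigenvalue of $G$, put
\[
q_\lambda:=q\big((G-\lambda)^{-1}\,\cdot\,,\,\cdot\,\big),\qquad u_l:=q_\lambda(z_l,z_l),\qquad w_l:=t_l\,q_\lambda(z_l,z_{l+1}).
\]
Then
\begin{align}
(v_l-\lambda)u_l+w_{l-1}+w_l&=q(z_l,z_l),\label{eq:g1}\\
(v_l-\lambda)(w_l-w_{l-1})+t_l^2u_{l+1}-t_{l-1}^2u_{l-1}&=t_l\,q(z_l,z_{l+1})-t_{l-1}\,q(z_{l-1},z_l).\label{eq:g2}
\end{align}
\end{lem}

\begin{proof}
Pair $(G-\lambda)z_l$ with $z_l$ and with $t_lz_{l+1}-t_{l-1}z_{l-1}$, using the symmetric form $q_\lambda$.
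\end{proof}

\begin{prop}\label{prop:inscribed}
There is $E<0$ such that the polygon $[y]$ is inscribed in the quadric of the form $\p_E:=\p((G-E)^{-1}\,\cdot\,,\,\cdot\,)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:normal}(3), $\p_E$ is defined and continuous for $E\le0$. By \eqref{eq:signs}, $\p_E(y_0,y_0)$ is positive at $E=0$ and asymptotic to $-1/|E|$ as $E\to-\infty$. Choose $E<0$ with $\p_E(y_0,y_0)=0$.

Apply Lemma~\ref{lem:gram} with $z=y$, $q=\p$ and $\lambda=E$, where $t_l,v_l$ are the entries of $J'$. By \eqref{eq:signs}, the pair $(u_l,w_l+\frac12)$ solves \eqref{eq:g1} and \eqref{eq:g2} with zero right-hand sides. A solution of this homogeneous system is determined by its values $u_0,u_1,w_0$. If $f$ and $g$ solve $J'f=Ef$, then
\[
\Big(f_lg_l,\ \tfrac12t_l(f_lg_{l+1}+f_{l+1}g_l)\Big)
\]
is a solution, as one sees by substitution. Taking $f,g\in\{f^+,f^-\}$ from Lemma~\ref{lem:floquet} gives three independent solutions. Therefore
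\[
u_l=c_+(f^+_l)^2+c_0f^+_lf^-_l+c_-(f^-_l)^2 .
\]
The sequence $u$ is periodic by Lemma~\ref{lem:conjugate}, so $c_+=c_-=0$. Since $u_0=0$ and $f_0^\pm>0$, also $c_0=0$. Thus $\p_E(y_l,y_l)=0$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the planar quad with vertices $y_{j-k-1},y_{j-k},y_j,y_{j-1}$. No three of them are collinear, since they project to a quad of $h^{-1}(TP)$. By Proposition~\ref{prop:normal}(4), one of its Laplace points is $[Gx_j]$. The other is $[x_j]$, because $y_{j-k-1},y_{j-1}$ span the line $x_{j-1}\vee x_j$ and $y_{j-k},y_j$ span the line $x_j\vee x_{j+1}$.

By Proposition~\ref{prop:inscribed} and Lemma~\ref{lem:BF}, these Laplace points are conjugate relative to $\p_E$. Put $q:=\p_E(G\,\cdot\,,\,\cdot\,)$. This form is symmetric and non-degenerate, $G$ is $q$-self-adjoint, and $q(x_j,x_j)=0$ for all $j$.

Since $q=\p+E\p_E$, we have $q(y_j,y_j)=-1$. Inserting $y_j=a_jx_{j+1}-b_jx_j$ gives
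\[
a_jb_j\,q(x_j,x_{j+1})=\tfrac12\qquad\text{for all } j .
\]
On the other hand,
\[
Gx_j=-a_{j-1}b_{j-1}x_{j-1}+(a_{j-1}^2+b_j^2)x_j-a_jb_jx_{j+1}.
\]
So $[x]$ is a billiard polygon. It projects to $P$, and the projection is an isomorphism if $d=k$.
\end{proof}

For $k=d=2$, Proposition~\ref{prop:caustics} shows that a closed convex polygon with \eqref{eq:fixed} is a Poncelet polygon in the classical sense. For $k>d=2$, Theorem~\ref{thm:main} describes the convex fixed points of the deep diagonal maps as projections of billiard polygons in $\RP^k$. It does not assert that they are planar Poncelet polygons.

\section{Billiard Polygons that are Corrugated}\label{sec:converse}

In this section, $P$ satisfies the hypotheses of Theorem~\ref{thm:converse}, and the letters $x,y,a,b,\bar a,\bar b$ are defined anew. The vertices satisfy a four-term recurrence of order $k+1$, so any $k+1$ consecutive vertices are independent. The recurrence also shows that only the identity fixes all vertices. A complex projective transformation $h$ with \eqref{eq:fixed} is thus unique, hence real. We may therefore use complex representative vectors.

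Normalise them by $q(Gx_j,x_j)=2$. Then Definition~\ref{def:billiard} becomes
\begin{equation}\label{eq:sym}
Gx_j=t_{j-1}x_{j-1}+v_jx_j+t_jx_{j+1},\qquad q(x_j,x_j)=0,\qquad t_j\,q(x_j,x_{j+1})=1 .
\end{equation}
It follows that $q(Gx_j,\,t_jx_{j+1}-t_{j-1}x_{j-1})=0$. So $\nu:=t_j\,q(Gx_j,x_{j+1})$ is independent of $j$.

Represent $\mathcal L_AP_i$ by
\[
y_i=a_ix_{i+1}+b_ix_i=\bar a_ix_{i+k}+\bar b_ix_{i+k+1},
\]
where all four coefficients are non-zero. Normalise it by $q(y_i,y_i)=2$. Then $a_ib_i=t_i$ and $\bar a_i\bar b_i=t_{i+k}$. Hence
\begin{equation}\label{eq:Gx}
Gx_i=a_{i-1}y_{i-1}+b_iy_i+c_ix_i,\qquad Gx_{i+k}=\bar a_iy_i+\bar b_{i-1}y_{i-1}+\bar c_ix_{i+k},
\end{equation}
where $c_i:=v_i-a_{i-1}^2-b_i^2$ and $\bar c_i:=v_{i+k}-\bar a_i^2-\bar b_{i-1}^2$. Put $\Delta_i:=a_ib_{i+1}-\bar a_{i+1}\bar b_i$.

\begin{lem}\label{lem:delta}
For all $i$,
\begin{gather}
a_i^2+b_i^2=\bar a_i^2+\bar b_i^2,\qquad c_i=\bar c_{i+1},\label{eq:d1}\\
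b_{i+1}\Delta_i=a_i(c_i-c_{i+1}),\qquad \bar b_i\Delta_i=\bar a_{i+1}(c_i-c_{i+1}).\label{eq:d2}
\end{gather}
If $k\ge4$, then all $\Delta_i$ vanish. If $k=3$, then all of them vanish or none does.
\end{lem}

\begin{proof}
The two expressions for $y_i$ give
\[
q(Gy_i,y_i)=2(a_i^2+b_i^2+\nu)=2(\bar a_i^2+\bar b_i^2+\nu).
\]
This is the first equation. Now compute $Gy_i$ from both expressions, using \eqref{eq:Gx}, and subtract:
\[
\Delta_iy_{i+1}+\Delta_{i-1}y_{i-1}+a_i(c_{i+1}-c_i)x_{i+1}+\bar a_i(\bar c_{i+1}-\bar c_i)x_{i+k}=(\bar c_{i+1}-c_i)\,y_i .
\]
Here $y_{i+1}=a_{i+1}x_{i+2}+b_{i+1}x_{i+1}$ and $y_{i-1}=\bar a_{i-1}x_{i+k-1}+\bar b_{i-1}x_{i+k}$. So the left side lies in the span of $x_{i+1},\dots,x_{i+k}$, which does not contain $y_i$. Both sides vanish, which proves \eqref{eq:d1}. The coefficients of $x_{i+1}$ and $x_{i+k}$ give \eqref{eq:d2}. The coefficient of $x_{i+2}$ is $a_{i+1}\Delta_i$ for $k\ge4$, and $a_{i+1}\Delta_i+\bar a_{i-1}\Delta_{i-1}$ for $k=3$.
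\end{proof}

\begin{lem}\label{lem:span}
The points $\mathcal L_AP_i$ are not contained in a hyperplane.
\end{lem}

\begin{proof}
Suppose that they lie in a real hyperplane $\ell=0$. Let $z_i$ be the representatives of $P_i$ with last coordinate $1$. By convexity, $\mathcal L_AP_i=[z_{i+1}-\sigma_iz_i]$ with $\sigma_i>0$ periodic. So $\ell(z_{i+1})=\sigma_i\ell(z_i)$, and we may assume that all $\ell(z_i)>0$.

In the chart $\ell=1$, the sides $P_iP_{i+1}$ and $P_{i+k}P_{i+k+1}$ are parallel. So $TP_i$ divides the diagonals $P_iP_{i+k}$ and $P_{i+1}P_{i+k+1}$ in the same ratio $\theta_i$. The sequence $\theta_i$ is periodic. However, the order condition in Definition~\ref{def:convex} says that $\theta_{i-1}<\theta_i$ for all $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose first that all $\Delta_i$ vanish. By Lemma~\ref{lem:delta}, all $c_i$ and $\bar c_i$ equal one constant $c$. The vector $x'_i:=b_ix_i-\bar a_ix_{i+k}$ represents $TP_i$, and \eqref{eq:Gx} gives
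\begin{equation}\label{eq:back}
(G-c)\,x'_i=(b_i^2-\bar a_i^2)\,y_i .
\end{equation}

We claim that $G-c$ is invertible. Suppose that $v\neq0$ is in its kernel, and put $\eta_i:=q(v,y_i)$. By Lemma~\ref{lem:span}, $\eta\ne0$. By \eqref{eq:Gx},
\[
a_{i-1}\eta_{i-1}+b_i\eta_i=0=\bar b_{i-1}\eta_{i-1}+\bar a_i\eta_i .
\]
Thus no $\eta_i$ vanishes, and $a_{i-1}\bar a_i=b_i\bar b_{i-1}$. Together with $\Delta_{i-1}=0$, this gives $b_i^2=\bar a_i^2$ for all $i$. The $x'_i$ span the space, so \eqref{eq:back} gives $G=c$. This contradicts \eqref{eq:sym} and proves the claim.

By \eqref{eq:back}, the projective transformation $G-c$ maps $TP_i$ to $\mathcal L_AP_i$. It therefore maps $T^2P_i$ to $T\mathcal L_AP_i=P_{i+k+1}$. This is \eqref{eq:fixed}.

It remains to treat the case where $k=3$ and no $\Delta_i$ vanishes. Put $\omega_i:=q(y_i,y_{i+1})$. Pair the expressions \eqref{eq:Gx} for $Gx_{i+1}$ and $Gx_{i+k+1}$ with $y_i$. This gives
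\[
a_ib_{i+1}\omega_i=\nu-c_{i+1},\qquad \bar a_{i+1}\bar b_i\omega_i=\nu-c_i .
\]
So $\Delta_i\omega_i=c_i-c_{i+1}$, and \eqref{eq:d2} gives
\begin{equation}\label{eq:omega}
\omega_i=b_{i+1}/a_i=\bar b_i/\bar a_{i+1}.
\end{equation}
Hence $b_i^2=\nu-c_i=\bar b_i^2$, and $a_i^2=\bar a_i^2$ by \eqref{eq:d1}. The definitions of $c_{i+3}$ and $\bar c_i$ now give $v_{i+3}=\nu+a_{i+2}^2$ and $v_{i+3}=\nu+a_i^2$. So $a_i^2$ has period two.

Squaring \eqref{eq:omega} gives $t_{i+1}^2=t_i^2$. After changing the signs of the $x_j$, all $t_j$ equal one number $t$. Then $(\bar a_i,\bar b_i)=\varepsilon_i(a_i,b_i)$ with $\varepsilon_i=\pm1$. By \eqref{eq:omega}, $\varepsilon_i$ is a constant $\varepsilon$. The recurrence of $P$ is therefore
\[
x_i-\varepsilon x_{i+4}+(a_i^2/t)(x_{i+1}-\varepsilon x_{i+3})=0 .
\]
Multiplying the $x_j$ with odd $j$ by a suitable constant makes its coefficients independent of $i$. Then there is an invertible linear map $S$ with $Sx_j=x_{j+1}$, and $TP_i=[Lx_i]$ for a polynomial $L$ in $S$. The map $L$ is invertible because $TP$ spans the space. So \eqref{eq:fixed} holds with $h=L^2S^{-4}$.
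\end{proof}

\appendix
\section{Billiards in Quadrics}\label{app}

This appendix recalls the geometry behind Definition~\ref{def:billiard}. See \cite{CCS,DR} for more details.

Let $\mathcal Q$ be the quadric of $q$, and let $\mathcal Q_\lambda$ be the quadric of $q_\lambda=q((G-\lambda)^{-1}\,\cdot\,,\,\cdot\,)$. The dual quadrics form a pencil, so these quadrics form a \emph{confocal family}. Take the tangent hyperplane of $\mathcal Q$ at a point $[x]$. Its pole relative to $\mathcal Q_\lambda$ is $[(G-\lambda)x]$. These poles lie on the \emph{normal line} $x\vee Gx$.

The second condition in Definition~\ref{def:billiard} says that the normal line at $P_j$ is coplanar with the two sides at $P_j$. The third says that its harmonic conjugate with respect to these sides, which passes through $[\alpha_jx_{j-1}-\gamma_jx_{j+1}]$, is tangent to $\mathcal Q$. This is the projective law of reflection. For $q=\diag(1/A_1,\dots,1/A_k,-1)$ and $G=\diag(1/A_1,\dots,1/A_k,0)$, it is the Euclidean law of reflection in an ellipsoid.

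\begin{prop}\label{prop:caustics}
All sides of a billiard polygon in $\RP^k$ are tangent to the same $k-1$ members of the confocal family. These are counted with multiplicity and may be complex or degenerate.
\end{prop}

\begin{proof}
Normalise the polygon as in \eqref{eq:sym}, and apply Lemma~\ref{lem:gram} with $z=x$. Both right-hand sides vanish. Hence
\[
w_l^2-w_{l-1}^2=u_l\,(t_l^2u_{l+1}-t_{l-1}^2u_{l-1}),
\]
so $w_l^2-t_l^2u_lu_{l+1}$ is independent of $l$. Up to the factor $-t_l^2$, it is the Gram determinant of $q_\lambda$ on the side $P_l\vee P_{l+1}$. By Jacobi's formula for the minors of an inverse matrix,
\[
\chi(\lambda):=\det(G-\lambda)\,(w_l^2-t_l^2u_lu_{l+1})
\]
is a polynomial. Its vanishing is the condition for the side to touch $\mathcal Q_\lambda$, expressed in terms of the dual quadric. The second factor is asymptotic to $\lambda^{-2}$ as $\lambda\to\infty$. So $\chi$ has degree exactly $k-1$.
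\end{proof}

For $k=2$, the sides thus belong to one dual conic. A strictly convex polygon with at least five sides has no three concurrent sides, so this conic is real and non-degenerate.

\end{document}
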